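\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\sysel}{\sys_{\mathrm{EL}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}

\begin{document}

\title{The Bolza surface, extremal length, and capacities}
\author{Claude}
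\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an optimal systolic inequality for extremal length in genus
two. Every closed Riemann surface of genus two carries a nonseparating
simple closed curve of extremal length at most~$\sqrt2$, and the bound
is strict except for the Bolza surface. This settles a conjecture of
Mart\'inez-Granado and Vargas Pallete. The proof relies on capacity
estimates for collars obtained by cutting the surface open along graphs
determined by a shortest vector of its Jacobian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The extremal length~$\EL(\gamma)$ of a noncontractible simple closed
curve~$\gamma$ on a closed Riemann surface~$X$ is the least capacity,
or inverse modulus, of an embedded annulus with core homotopic
to~$\gamma$. The least of these numbers is the \emph{extremal length
systole}~$\sysel(X)$. Allowing nonsimple curves does not change its
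value~\cite[\S3]{FMV}. In genus one, Loewner's inequality~\cite{Pu}
takes the form
\begin{equation}
\sysel(\mathbb T^2)\le \tfrac{2}{\sqrt3}.
\end{equation}
To our knowledge, the optimal bound has not been found in any higher
genus.

In genus two, several related problems have been solved, and the answer
each time is the conformal class of the Bolza surface~$\B$.
Jenni~\cite{Jen} showed that hyperbolic metrics satisfy
\begin{equation}
\sys(X)\le 2\arccosh(1+\sqrt2).
\end{equation}
Katz and Sabourau~\cite{KS} obtained the bound
\begin{equation}
\sys(X)^2\le \tfrac13(\sqrt2+1)\area(X)
\end{equation}
for metrics of nonpositive curvature. The least energy~$m(X)$ of a
nonzero harmonic one-form with integer periods, studied by Buser and
Sarnak~\cite{BS}, satisfies
\begin{equation}\label{eq:BS}
m(X)\le\sqrt2 .
\end{equation}

Mart\'inez-Granado and Vargas Pallete~\cite{MV} conjectured that~$\B$
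also maximizes~$\sysel$. The best result so far is the following local
statement.

\begin{theorem}[Fortier Bourque, Mart\'inez-Granado and Vargas
Pallete~\cite{FMV}]\label{thm:FMV}
We have~$\sysel(\B)=\sqrt2$, and~$\B$ is a strict local maximum
of~$\sysel$ in genus two.
\end{theorem}

Its authors point out that the packing arguments of~\cite{Jen,KS} are
not available for the global problem, because each curve is measured in
a metric of its own. In this article we prove the conjecture.

\begin{theorem}\label{thm:main}
Every closed Riemann surface~$X$ of genus two satisfies the optimal
inequality
\begin{equation}
\sysel(X)\le\sqrt2 .
\end{equation}
Furthermore, if~$X$ is not the Bolza surface, then it carries a
nonseparating simple closed curve of extremal length less
than~$\sqrt2$.
\end{theorem}

A nonseparating curve has extremal length at least~$m(X)$, so
Theorem~\ref{thm:main} strengthens~\eqref{eq:BS}. It can also be read
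as an extremal problem of classical function theory.

\begin{corollary}\label{cor:six}
Given six distinct points of the Riemann sphere, there is an annulus of
modulus at least~$\frac1{2\sqrt2}$ separating two of them from the
other four. A larger modulus can be achieved if and only if the points
are not M\"obius equivalent to the vertices of a regular octahedron.
\end{corollary}

The main step is a comparison between homotopy and homology which holds
on the whole moduli space.

\begin{theorem}\label{thm:compare}
Every closed Riemann surface~$X$ of genus two carries a nonseparating
simple closed curve~$\gamma$ such that
\[
m(X)\le \EL(\gamma)\le m(X)+\tfrac4\pi\log\tfrac2{\sqrt3}<m(X)+0.184 .
\]
If~$m(X)\ge1.2$, then~$\EL(\gamma)<m(X)+0.032$.
\end{theorem}

Theorem~\ref{thm:compare} is proved in Section~\ref{sec:decomp}, and
Theorem~\ref{thm:main} in Section~\ref{sec:end}. Our methods leave the
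following open.

\begin{question}
Is the Bolza surface the only local maximum of~$\sysel$ in genus two?
\end{question}

We borrow the guiding idea from the work of Katz and Sabourau on Dyck's
surface~\cite{KS12}. They cut a piecewise flat surface open along a
graph to obtain a collar, and bound its capacity by an explicit test
function in order to tell two conformal classes apart. The use of
capacities to bound periods goes back to Buser and Sarnak~\cite{BS};
see also Muetzel~\cite{Mue}. In~\cite{KS12}, the graph comes from the
symmetries of one particular surface. Here it has to be found on an
arbitrary surface, and we take it from the flat metric of a shortest
integral harmonic form. The proof consists of the following:
\begin{enumerate}
\item a decomposition of this flat surface into at most three
cylinders;
\item capacity estimates for two systems of collars, one showing that
two of the cylinders are thin, the other showing that the core of the
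third then has extremal length close to~$m(X)$;
\item a proof that~$X$ lies in an explicit Teichm\"uller ball
around~$\B$ as soon as~$m(X)>1.382$;
\item a quantitative version of Theorem~\ref{thm:FMV} which covers this
ball.
\end{enumerate}
All numerical inequalities below are evaluations of elementary
functions.

\section{Description of the extremal surface}

\subsection{Automorphism group}\label{sec:aut}
The Bolza surface is the double cover of the sphere branched at the
vertices of a regular octahedron. It is the only genus two surface with
at least~$48$ holomorphic automorphisms~\cite{Bol}. The quotient of its
automorphism group by the hyperelliptic involution is the rotation
group~$S_4$ of the octahedron.

\subsection{Systolic loops}\label{sec:loops}
The twelve edges of the octahedron lift to twelve simple closed curves
on~$\B$. It is proved in~\cite{FMV} that each of them has extremal
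length~$\sqrt2$. The lift of an arc joining two branch points is
nonseparating, and its homology class modulo~$2$ determines the pair of
endpoints. Hence these curves represent twelve distinct pairs of
opposite nonzero classes in~$H_1(\B,\Z)$.

\subsection{The lattice~$D_4$}
Let~$\mathcal H=\Z^4\cup(\Z+\frac12)^4$ be the ring of Hurwitz
quaternions. A quadratic form on a lattice of rank four will be called
a \emph{$D_4$ form} if it is isometric to~$\sqrt2\,|\cdot|^2$
on~$\mathcal H$. It has determinant~$1$, minimum~$\sqrt2$, and~$1152$
automorphisms~\cite{CS}. Its twelve pairs of minimal vectors are
\[
\pm1,\quad \pm i,\quad \pm j,\quad \pm k,\quad
\tfrac12(\pm1\pm i\pm j\pm k).
\]
Up to sign, they split into three orthogonal bases: $\{1,i,j,k\}$, and
the remaining vectors sorted by the parity of the number of minus
signs.

We use the same letter for a quadratic form and its bilinear form, and
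write~$|S|=(\tr S^2)^{1/2}$ for a self-adjoint operator~$S$. The next
lemma quantifies the classical fact that~$D_4$ is perfect and eutactic.

\begin{lemma}\label{lem:root}
Let~$N_0$ be a~$D_4$ form and let~$S$ be an~$N_0$-self-adjoint operator
of trace zero. Then some minimal vector~$r$ satisfies
\[
N_0(Sr,r)\le-\tfrac16|S|\,N_0(r).
\]
\end{lemma}

\begin{proof}
Set~$e_r=N_0(Sr,r)/N_0(r)$, and let~$(S_{pq})$ be the matrix of~$S$ in
the basis~$1,i,j,k$. The first four values of~$e_r$ are the~$S_{pp}$.
The other eight are~$\frac12\sum_{p<q}\epsilon_p\epsilon_qS_{pq}$,
with~$\epsilon\in\{\pm1\}^4$ taken up to sign. Summing over the twelve
pairs gives~$\sum e_r^2=|S|^2$.

Let~$-e$ be the least of the~$e_r$. On each of the three bases,
the~$e_r$ add up to zero, so the nonnegative numbers~$e_r+e$ add up
to~$4e$. Their squares add up to at most~$16e^2$, which means
that~$\sum e_r^2\le12e^2$ on that basis. Thus~$|S|^2\le36e^2$.
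\end{proof}

\section{Conformal data}\label{sec:conf}

In this section we fix notation and state the classical results used
later. From now on, $X$ is a closed Riemann surface of genus two.

\subsection{Collars and periods}
A \emph{collar} is an open annulus~$\A\subset X$ with noncontractible
core. A \emph{test function} on~$\A$ is a continuous function~$u$ of
finite energy~$\int|\nabla u|^2$ which tends to~$0$ at one end and
to~$1$ at the other. The \emph{capacity}~$\capa\A$ is the least energy
of a test function. By a theorem of Jenkins (see~\cite{Str}), there is
a unique collar of least capacity~$\EL(\gamma)$ among those with core
homotopic to~$\gamma$.

For~$v\in H_1(X,\R)$, let~$\theta_v$ be the harmonic one-form whose
period along a class~$v'$ is the intersection number~$v\cdot v'$.
Let~$\omega_v$ be the holomorphic one-form with imaginary
part~$\theta_v$. The \emph{Hodge form} of~$X$ is
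\[
N(v)=\int_X|\theta_v|^2=\int_X|\omega_v|^2,
\]
where the last integral denotes the area of the flat
metric~$|\omega_v|$. It has determinant~$1$ on~$\Lambda=H_1(X,\Z)$,
and~$m(X)$ is its minimum on~$\Lambda\setminus\{0\}$.

\begin{lemma}[cf.~\cite{BS}]\label{lem:BS}
Let~$u$ be a test function on a collar with core~$\gamma$. For a
suitable orientation of~$\gamma$, the form~$du$, extended by zero, is a
closed~$L^2$ form cohomologous to~$\theta_{[\gamma]}$. Consequently,
\[
N([\gamma])\le\int|\nabla u|^2,
\]
with equality only if~$du=\theta_{[\gamma]}$.
\end{lemma}

\begin{proof}
Truncate~$(u-\varepsilon)/(1-2\varepsilon)$ at the values~$0$ and~$1$.
The result is constant near the ends, so it defines a map~$X\to\R/\Z$
dual to~$\gamma$. The differentials of these maps converge to~$du$
in~$L^2$. Finally, a harmonic form is the unique minimizer of energy in
its class.
\end{proof}

\subsection{Siegel space and Teichm\"uller space}
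A positive definite form~$N$ on~$\Lambda\otimes\R$ is \emph{compatible}
if~$v\cdot v'=N(Iv,v')$ for some~$N$-orthogonal complex structure~$I$.
Hodge forms are compatible. The compatible forms make up the Siegel
space~$\mathfrak h_2$ of marked principally polarized abelian surfaces.
We need three facts.

\begin{enumerate}
\item[(A)] (Siegel~\cite{Sie}.) Fix~$N_0\in\mathfrak h_2$.
Any~$N\in\mathfrak h_2$ can be written as~$N_0(A\,\cdot,\cdot)$,
where~$A$ has eigenvalues~$e^{\pm\sigma},e^{\pm\sigma'}$
with~$0\le\sigma'\le\sigma$. We set
\[
z(N)=\tanh\tfrac\sigma2 .
\]
There is a biholomorphism from~$\mathfrak h_2$ onto the symmetric
complex~$2\times2$ matrices of operator norm less than~$1$, which
sends~$N_0$ to~$0$ and~$N$ to a matrix of norm~$z(N)$.

\item[(B)] (See Mess~\cite{Mes}.) The period map is a holomorphic
covering from the Teichm\"uller space~$\mathcal T_2$ onto the
complement in~$\mathfrak h_2$ of the products of two elliptic curves.
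By Torelli's theorem, a genus two surface and its polarized Jacobian
have the same automorphism group.

\item[(C)] (Royden~\cite{Roy}.) If~$\Phi$ is a holomorphic map from the
unit disk to~$\mathcal T_2$, then the Teichm\"uller map from~$\Phi(0)$
to~$\Phi(\zeta)$ has Beltrami coefficient~$t\,\bar q/|q|$
with~$0\le t\le|\zeta|$. Here~$q$ is a nonzero holomorphic quadratic
differential on~$\Phi(0)$.
\end{enumerate}

\section{Capacity upper bounds for some rectangles}

All our collars will be assembled from the following piece.

\begin{definition}
Let~$\ell>0$ and~$0\le s<1$. A continuous function
on~$R_\ell=[0,\ell]\times[0,1]$ is \emph{$s$-admissible} if it
equals~$1$ on the top side, and vanishes on the bottom side and on the
segment~$\{0\}\times[0,s]$. We denote by~$K(\ell,s)$ the infimum of the
energies of such functions.
\end{definition}

\begin{lemma}\label{lem:mono}
The function~$K(\ell,s)$ is nondecreasing in each variable, the
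ratio~$K(\ell,s)/\ell$ is nonincreasing in~$\ell$,
and~$K(\ell,s)\le\ell/(1-s)$.
\end{lemma}

\begin{proof}
An admissible function remains admissible when we lower~$s$ or restrict
it to a narrower rectangle. If~$u$ is defined on~$R_1$, the energy
of~$u(x/\ell,y)$ divided by~$\ell$ is~$\int u_y^2+\ell^{-2}\int u_x^2$,
which gives the second claim. For the third, use the
function~$\max\{0,(y-s)/(1-s)\}$.
\end{proof}

We will need one estimate adapted to short segments and one adapted to
long segments.

\begin{lemma}\label{lem:short}
For each~$s$, there is a function~$U$ on~$[0,\infty)\times[0,1]$ whose
restriction to every~$R_\ell$ is~$s$-admissible, with energy at most
\[
\ell+\tfrac2\pi\log\sec\tfrac{\pi s}2 .
\]
\end{lemma}

\begin{proof}
Set~$k=\sec\frac{\pi s}2$. The function~$\sinh\frac{\pi z}2$ maps the
half-strip $\{x>0,\ 0<y<1\}$ conformally onto the first quadrant.
Hence the relation
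\[
\sinh\tfrac{\pi F(z)}2=k\sinh\tfrac{\pi z}2
\]
defines a conformal automorphism~$F$ of the half-strip. It preserves
the bottom side. Since~$k\sin\frac{\pi(1-s)}2=1$, it maps the union of
the top side and~$\{0\}\times[1-s,1]$ onto the top side. Therefore
\[
U(x,y)=1-\im F\bigl(x+i(1-y)\bigr)
\]
is admissible.

We have~$F(z)=z+\frac2\pi\log k+o(1)$ as~$x\to\infty$. The energy
of~$U$ on~$R_L$ is the area of~$F(R_L)$,
namely~$L+\frac2\pi\log k+o(1)$. Its energy on~$[\ell,L]\times[0,1]$ is
at least~$L-\ell$, because~$U$ goes from~$0$ to~$1$ on each vertical
segment. Subtract and let~$L\to\infty$.
\end{proof}

\begin{lemma}\label{lem:long}
With~$p=\frac\pi{2\ell}$, we have
\[
\frac1{K(\ell,s)}\ge\frac2\pi\arccosh\left(\frac{\cosh p}{\cosh ps}\right).
\]
\end{lemma}

\begin{proof}
Set~$k=\cosh ps$. The function~$\cos pz$ maps the half-strip
$\{0<x<\ell,\ y>0\}$ conformally onto the fourth quadrant. It sends the
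horizontal segment of height~$y$ to a quarter of the ellipse with
semiaxes~$\cosh py$ and~$\sinh py$. The relation
\[
\cos pG(z)=k^{-1}\cos pz
\]
defines a conformal automorphism~$G$ of the half-strip, which maps the
union of the bottom side and~$\{0\}\times[0,s]$ onto the bottom side.

Define~$d>0$ by~$\cosh pd=k^{-1}\cosh p$. Since~$k\ge1$, we
have~$\sinh pd\le k^{-1}\sinh p$. Comparing the two ellipses shows
that~$\im G\ge d$ along the segment~$y=1$. Thus~$\min\{1,\im G/d\}$ is
admissible on~$R_\ell$. By conformal invariance its energy is at
most~$\ell/d$, which is the desired bound.
\end{proof}

\section{Decomposition of genus two surfaces}\label{sec:decomp}

Fix a class~$c\in\Lambda$ with~$N(c)=m(X)$, and write~$w=m(X)$. We
endow~$X$ with the flat metric of~$\omega_c$, which has area~$w$. In
local coordinates with~$\omega_c=dx+i\,dy$, the height~$y$ defines a
global map~$f\colon X\to\R/\Z$, since~$\theta_c$ has integer periods.
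The level components of~$f$ through the zeros of~$\omega_c$ cut~$X$
into finitely many open horizontal cylinders. We orient their cores in
the direction of increasing~$x$.

\subsection{The cylinders}
Decompositions of genus two translation surfaces into cylinders are
classical. The point of the next lemma is that the minimality of~$c$
constrains the heights.

\begin{lemma}\label{lem:cyl}
After replacing~$c$ by~$-c$ if necessary, one of the following holds.
\begin{enumerate}
\item There is a single cylinder, of circumference~$w$ and height~$1$.
\item The form~$\omega_c$ has two simple zeros~$P$ and~$Q$, and there
are three cylinders~$C_0,C_1,C_2$. The cylinders~$C_1$ and~$C_2$ rise
from~$P$ to~$Q$, and have a common height~$h\in(0,1)$ and
circumferences~$a\le b$, with~$a+b=w$. The cylinder~$C_0$ rises
from~$Q$ to~$P$, and has height~$1-h$ and circumference~$w$. Each end
of~$C_0$ runs once around a figure eight, whose two loops are ends
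of~$C_1$ and~$C_2$. The cores~$\gamma,\alpha,\beta$ of~$C_0,C_1,C_2$
satisfy
\[
c=[\gamma]=[\alpha]+[\beta].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let~$\ell_i$ and~$h_i$ be the circumferences and heights of the
cylinders. Their cores are nonzero in homology, since~$\omega_c$ has
period~$\ell_i$ along them. Lemma~\ref{lem:BS}, applied to the
function~$y/h_i$, gives~$w\le\ell_i/h_i$. Hence
\[
w=\sum\ell_ih_i\ge w\sum h_i^2 .
\]
If some~$h_i$ is at least~$1$, we are in the first case.

Otherwise, $f$ takes different values at the two ends of each cylinder.
Thus~$\omega_c$ has two simple zeros~$P$ and~$Q$
with~$f(P)\ne f(Q)$, and every cylinder joins the level component
of~$P$ to that of~$Q$. Each of these components is a figure eight. The
four horizontal rays at a zero are alternately incoming and outgoing,
so each loop of the figure eight joins two adjacent rays. It follows
that the figure eight is bordered by two cylinders on one side, one
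along each loop, and by a single cylinder on the other side. Changing
the sign of~$c$, we may assume that the two cylinders lie above~$P$.
They then lie below~$Q$.

The heights are~$h$ and~$1-h$, where~$h\in(0,1)$
represents~$f(Q)-f(P)$. The circumference of~$C_0$ is~$a+b$, so the
total area is~$w=a+b$. Finally, $[\gamma]=[\alpha]+[\beta]$
and~$c=(1-h)[\gamma]+h([\alpha]+[\beta])$.
\end{proof}

In the first case, the core~$\gamma$ of the cylinder
satisfies~$\EL(\gamma)\le w$, and Theorem~\ref{thm:compare} follows
from Lemma~\ref{lem:BS}. We assume for the rest of this section that
the second case holds.

\subsection{Collar capacity for~$\gamma$}

\begin{proposition}\label{prop:gamma}
We have~$\EL(\gamma)\le w+\frac4\pi\log\sec\frac{\pi h}2$.
\end{proposition}

\begin{proof}
Cut~$X$ open along~$\alpha$ and~$\beta$, and along the four vertical
segments of length~$h/2$ which join~$P$ and~$Q$ to these curves
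inside~$C_1$ and~$C_2$. What remains is a collar, made of~$C_0$ with
two rectangles attached to each end. The curve~$\gamma$ divides it into
two halves, each of which is isometric to
\[
\bigl((\R/w\Z)\times(0,\tfrac12)\bigr)\setminus
\bigl(\{0,a\}\times(0,\tfrac h2]\bigr),
\]
with~$\gamma$ at height~$\frac12$. Let~$U$ be the function of
Lemma~\ref{lem:short} for~$s=h$, and set
\[
v(x,y)=U\bigl(2\dist(x,\{0,a\}),2y\bigr).
\]
Each half consists of two rectangles similar to~$R_a$ and two similar
to~$R_b$. Thus the energy of~$v$ is at
most~$2w+\frac8\pi\log\sec\frac{\pi h}2$. The function equal to~$v/2$
on one half and to~$1-v/2$ on the other is a test function with half of
this energy.
\end{proof}

\subsection{Collar capacities for~$\alpha$ and~$\beta$}
We now cut along the complementary graph to show that~$h$ is small.

\begin{proposition}\label{prop:h}
We have
\begin{equation}\label{eq:key}
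K(\tfrac w2,1-h)\ge\tfrac32w .
\end{equation}
In particular, $h\le\frac13$. If~$w\ge1.2$, then~$h<0.14$.
\end{proposition}

\begin{proof}
Cut~$X$ open along~$\gamma$, and along the four vertical segments of
length~$(1-h)/2$ which join~$P$ and~$Q$ to~$\gamma$ inside~$C_0$. This
leaves two disjoint collars~$\A_\alpha$ and~$\A_\beta$, with
cores~$\alpha$ and~$\beta$. Each half of~$\A_\alpha$ is isometric to
\[
\bigl((\R/a\Z)\times(0,\tfrac12)\bigr)\setminus
\bigl(\{0\}\times(0,\tfrac{1-h}2]\bigr),
\]
and consists of two rectangles similar to~$R_a$.
Write~$K_\ell=K(\ell,1-h)$. Assembling four copies of an admissible
function as in the previous proof, we obtain
\[
\capa\A_\alpha\le K_a,\qquad \capa\A_\beta\le K_b .
\]
The two collars are disjoint, and~$[\alpha]+\lambda
c=(1+\lambda)[\alpha]+\lambda[\beta]$. Lemma~\ref{lem:BS} therefore
gives
\[
\min_{\lambda\in\R}N([\alpha]+\lambda c)
\le\min_{\lambda\in\R}\bigl((1+\lambda)^2K_a+\lambda^2K_b\bigr)
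=\frac1{K_a^{-1}+K_b^{-1}} .
\]

The harmonic form~$\theta_c=dy$ is orthogonal to exact forms,
and~$\theta_{[\alpha]}$ is cohomologous to the form equal to~$dy/h$
on~$C_1$ and to zero elsewhere. Hence~$N([\alpha],c)=a$, and the
minimum on the left equals~$N([\alpha])-a^2/w$. Now~$N([\alpha])\ge w$
by the choice of~$c$. Setting~$\xi=a/w\in(0,\frac12]$, we obtain
\begin{equation}\label{eq:xi}
w\,(1-\xi^2)\,(K_a^{-1}+K_b^{-1})\le1 .
\end{equation}
Since~$a\le w/2\le b$, Lemma~\ref{lem:mono} gives~$K_a\le K_{w/2}$
and~$K_b\le2(1-\xi)K_{w/2}$. Furthermore,
\[
(1-\xi^2)\Bigl(1+\frac1{2(1-\xi)}\Bigr)
=\frac32+\xi\Bigl(\frac12-\xi\Bigr)\ge\frac32 .
\]
Thus~\eqref{eq:xi} implies~\eqref{eq:key}. The bound~$K_{w/2}\le
w/(2h)$ then yields~$h\le\frac13$.

Suppose that~$w\ge1.2$ and~$h\ge0.14$. By Lemma~\ref{lem:mono}
and~\eqref{eq:key}, we have~$K(0.6,0.86)\ge1.8$. On the other hand,
for~$p=5\pi/6$ we have~$\cosh p>6.89$ and~$\cosh(0.86\,p)<4.81$. By
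Lemma~\ref{lem:long},
\[
\frac1{K(0.6,0.86)}\ge\frac2\pi\arccosh1.43>0.56>\frac1{1.8},
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
The curve~$\gamma$ represents~$c$, so it is nonseparating,
and~$\EL(\gamma)\ge w$ by Lemma~\ref{lem:BS}. The upper bounds follow
from Propositions~\ref{prop:gamma} and~\ref{prop:h}, since
\[
\tfrac4\pi\log\sec\tfrac\pi6=0.1831\ldots,\qquad
\tfrac4\pi\log\sec(0.07\pi)=0.0310\ldots\qedhere
\]
\end{proof}

\section{Jacobians with large minimum}

Theorem~\ref{thm:compare} takes care of the surfaces
with~$m(X)\le1.382$. In this section we locate the others in
Teichm\"uller space.

\subsection{Products and the Bolza point}

\begin{lemma}\label{lem:prod}
Let~$N_0\in\mathfrak h_2$ be a~$D_4$ form. If~$N\in\mathfrak h_2$ is a
product of elliptic curves, then~$z(N)\ge\sqrt3-\sqrt2$.
\end{lemma}

\begin{proof}
Write~$N=N_0(A\,\cdot,\cdot)$, and let~$I,I_0$ be the complex
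structures of~$N,N_0$. Then~$I_0=AI$, and~$I_0^2=-1$
gives~$A^{-1}I=IA$.

Since~$N$ is a product, there are~$v,v'\in\Lambda$ with~$v\cdot v'=1$
spanning an~$I$-invariant plane. Their Gram determinant for~$N$ is~$1$.
Their Gram determinant~$D$ for~$N_0$ is at least~$\frac32$, by
Hermite's inequality for a plane lattice of minimum at least~$\sqrt2$.
If~$e,Ie$ is an~$N$-orthonormal basis of the plane, then
\[
\sqrt D\le\tfrac12\bigl(N_0(e)+N_0(Ie)\bigr)
=\tfrac12N\bigl((A^{-1}+A)e,e\bigr)\le\cosh\sigma .
\]
Therefore~$\cosh\sigma\ge\sqrt{3/2}$, and
\[
z(N)^2=\frac{\cosh\sigma-1}{\cosh\sigma+1}
\ge\frac{\sqrt3-\sqrt2}{\sqrt3+\sqrt2}=(\sqrt3-\sqrt2)^2 .\qedhere
\]
\end{proof}

The following fact is known (cf.~\cite{BS}). We give the short proof.

\begin{lemma}\label{lem:bolza}
Every compatible~$D_4$ form is the Hodge form of a marked Bolza
surface. The Hodge form of~$\B$ is a~$D_4$ form.
\end{lemma}

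\begin{proof}
Let~$N_0$ be a compatible~$D_4$ form. It is not a product, by
Lemma~\ref{lem:prod}, so by~(B) it is the Hodge form of some
surface~$X_0$. Identify~$\Lambda$ with~$\mathcal H$. An orthogonal
complex structure~$I$ on the quaternions is the left or right
multiplication by an imaginary unit quaternion~$p$.
If~$N_0(I\,\cdot,\cdot)$ is integral on~$\mathcal H$, then pairing~$1$
with~$i,j,k$ shows that~$\sqrt2\,p$ has integer coordinates. This
leaves at most~$24$ complex structures, and the~$1152$ automorphisms
of~$N_0$ permute them. Hence the polarized Jacobian of~$X_0$ has at
least~$48$ automorphisms, and~$X_0$ is the Bolza surface.

For the second statement, it suffices to know that a compatible~$D_4$
form exists. Left multiplication by~$(i+j)/\sqrt2$ defines an integral
unimodular alternating form on~$\mathcal H$, which provides one.
\end{proof}

\subsection{Distance to the Bolza point}

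\begin{lemma}\label{lem:stab}
Let~$N\in\mathfrak h_2$ have minimum greater than~$1.382$. Then there
is a compatible~$D_4$ form~$N_0$ with respect to which~$z(N)<0.06$.
\end{lemma}

\begin{proof}
Consider all the positive definite forms of determinant~$1$
on~$\Lambda$, compatible or not. Those with minimum greater
than~$1.382$ form an open set. Let~$\mathcal U$ be its connected
component containing~$N$.

The minimum attains its supremum on~$\mathcal U$. Indeed, by Mahler's
compactness theorem, a maximizing sequence has a subsequence which
converges after translation by elements of~$\mathrm{GL}(\Lambda)$. The
limit lies in the open set, hence in a translate of~$\mathcal U$. Thus
$\mathcal U$ contains a local maximum~$N_0$. By the theorem of Korkine
and Zolotareff~\cite{KZ}, the only local maxima in dimension four
are~$D_4$ and~$A_4$, and the latter has minimum~$2\cdot5^{-1/4}<1.34$.
So~$N_0$ is a~$D_4$ form.

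Write any~$N'\in\mathcal U$ as~$N_0(\lambda(1+S)\,\cdot,\cdot)$,
with~$\lambda>0$ and~$S$ self-adjoint of trace zero. Suppose
that~$|S|=\frac16$. Since~$\log(1+s)\ge s-\frac35s^2$
for~$|s|\le\frac16$, we have
\[
\log\lambda=-\tfrac14\log\det(1+S)\le\tfrac1{240}.
\]
By Lemma~\ref{lem:root}, the minimum of~$N'$ is then at most
\[
\sqrt2\cdot\tfrac{35}{36}\,e^{1/240}=1.3806\ldots,
\]
which is impossible. As~$\mathcal U$ is connected and contains~$N_0$,
we conclude that~$|S|<\frac16$ throughout~$\mathcal U$. From now on,
$\lambda$ and~$S$ refer to~$N$.

Let us show that~$N_0$ is compatible. The operator~$\lambda(1+S)$ has
determinant~$1$, and the ratio of any two of its eigenvalues is at
most~$\frac75$. Hence~$N\le\frac75N_0$. The intersection form is
unimodular, so its singular values with respect to~$N_0$
are~$\nu,\nu,\nu^{-1},\nu^{-1}$ for some~$\nu\ge1$.
From~$(v\cdot v')^2\le N(v)N(v')$, we get~$\nu\le\frac75$, and so
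\[
2\le\nu^2+\nu^{-2}<\tfrac52 .
\]
If~$r_1,\dots,r_4$ are pairwise orthogonal minimal vectors of~$N_0$,
then
\[
\nu^2+\nu^{-2}=\tfrac12\sum_{p<q}(r_p\cdot r_q)^2\in\tfrac12\Z .
\]
Thus~$\nu=1$, which means that~$N_0$ is compatible.

By~(A), the eigenvalues of~$\lambda(1+S)$
are~$e^{\pm\sigma},e^{\pm\sigma'}$. Their mean~$\lambda$ is at
most~$\cosh\sigma$. Two eigenvalues of~$S$ differ by at
most~$\sqrt2\,|S|$. Therefore~$2\sinh\sigma\le\frac{\sqrt2}6\cosh\sigma$,
that is,
\[
\frac{2z(N)}{1+z(N)^2}=\tanh\sigma\le\frac{\sqrt2}{12}<0.118 .
\]
This gives~$z(N)<0.06$.
\end{proof}

\begin{proposition}\label{prop:close}
If~$m(X)>1.382$, then there is a Teichm\"uller map~$\B\to X$ with
Beltrami coefficient~$t\,\bar q/|q|$, where~$0\le t<0.19$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:stab} to the Hodge form~$N$ of~$X$, and use the
realization~(A) of~$\mathfrak h_2$ centered at~$N_0$. If~$N=N_0$,
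then~$X$ is the Bolza surface by Lemma~\ref{lem:bolza}. Otherwise,
let~$Z\ne0$ be the matrix corresponding to~$N$. By
Lemma~\ref{lem:prod}, the holomorphic disk
\[
\zeta\mapsto(\sqrt3-\sqrt2)\,\zeta\,Z/\|Z\|,\qquad|\zeta|<1,
\]
contains no product. By~(B), it lifts to a holomorphic disk
in~$\mathcal T_2$ through~$X$. The center of the lift is a marked Bolza
surface, by Lemma~\ref{lem:bolza}. From~(C), we obtain
\[
t\le\frac{\|Z\|}{\sqrt3-\sqrt2}<0.06\,(\sqrt3+\sqrt2)<0.19 .\qedhere
\]
\end{proof}

\section{Deformations of the extremal surface}

The local maximality in Theorem~\ref{thm:FMV} comes from the first
derivatives of the extremal lengths of the twelve curves. Here we work
with the same curves, but we need an explicit radius.

Let~$\Omega$ be the space of holomorphic one-forms on~$\B$, with the
Hermitian norm~$\|\varphi\|^2=\int|\varphi|^2$. The
map~$v\mapsto\omega_v$ is a real isometry from~$(H_1(\B,\R),N)$
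onto~$\Omega$. In genus two, the holomorphic quadratic differentials
form the symmetric square of~$\Omega$. By Takagi's factorization of
symmetric matrices, any of them can be written as
\begin{equation}\label{eq:takagi}
q=s_1\varphi_1^2+s_2\varphi_2^2,\qquad s_1\ge s_2\ge0,
\end{equation}
for some unitary basis~$\varphi_1,\varphi_2$ of~$\Omega$.

\begin{lemma}\label{lem:L1}
With this notation, $\int_\B|q|\ge\frac56(s_1^2+s_2^2)^{1/2}$.
\end{lemma}

\begin{proof}
The measure~$\rho=|\varphi_1|^2+|\varphi_2|^2$ has mass~$2$ and is
invariant under the automorphisms of~$\B$. These act unitarily
on~$\Omega$, hence by rotations on the target of the hyperelliptic
map~$[\varphi_1:\varphi_2]\colon\B\to S^2$, where~$S^2$ is the round
sphere. By Section~\ref{sec:aut}, they act through the rotation group
of an octahedron.

The average over this group of a polynomial of degree at most three is
constant on~$S^2$. Indeed, take the axes of the octahedron as
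coordinate axes. The half-turns about them eliminate all monomials
other than~$1$, $x_1^2$, $x_2^2$, $x_3^2$ and~$x_1x_2x_3$. A
quarter-turn reverses the sign of the last one, and the three squares
are permuted transitively. Hence the~$\rho$-integral of such a
polynomial is twice its mean value on the sphere.

Set~$z_j=\varphi_j/\sqrt\rho$. The pair~$(z_1,z_2)$ is defined up to a
common phase. The products~$z_j\bar z_k$ are polynomials of degree one
on~$S^2$, and~$\tau=|z_1|^2=1-|z_2|^2$ is uniformly distributed
in~$[0,1]$ for the round measure. The expression
\[
g=(2-\tau)\,\bar z_1^2+(1-\tau)\,\bar z_2^2
\]
satisfies~$|g|\le(2-\tau)\tau+(1-\tau)^2=1$. The
product~$g\,(s_1z_1^2+s_2z_2^2)$ is a polynomial of degree at most
three, and its terms in~$\bar z_1^2z_2^2$ and~$\bar z_2^2z_1^2$ have
mean zero. Therefore
\begin{align*}
\int_\B|q|&\ge\Bigl|\int_\B g\,(s_1z_1^2+s_2z_2^2)\,d\rho\Bigr|\\
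&=2s_1\int_0^1(2-\tau)\tau^2\,d\tau+2s_2\int_0^1(1-\tau)^3\,d\tau
=\tfrac56s_1+\tfrac12s_2 .
\end{align*}
Since~$s_1\ge s_2$, the square of the last quantity is at
least~$\frac{25}{36}(s_1^2+s_2^2)$.
\end{proof}

\begin{proposition}\label{prop:local}
Let~$F\colon\B\to X$ be a Teichm\"uller map with Beltrami
coefficient~$t\,\bar q/|q|$, where~$0<t<1$. Then one of the twelve
curves~$\gamma$ of Section~\ref{sec:loops} satisfies
\[
\EL(F(\gamma))\le\sqrt2\;\frac{1+t^2-2\kappa t}{1-t^2},
\qquad\kappa=\frac{5\sqrt2}{36}=0.1964\ldots
\]
In particular, $\EL(F(\gamma))<\sqrt2$ if~$t<\kappa$.
\end{proposition}

\begin{proof}
Set~$\mu=\bar q/|q|$. Let~$S$ be the self-adjoint operator on the real
Euclidean space~$\Omega$ whose quadratic form is
\[
S[\varphi]=\re\int_\B\mu\,\varphi^2 .
\]
Since~$S[i\varphi]=-S[\varphi]$, the diagonal entries of~$S$ in the
orthonormal basis~$\varphi_1,i\varphi_1,\varphi_2,i\varphi_2$
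are~$\pm S[\varphi_1]$ and~$\pm S[\varphi_2]$. So~$S$ has trace zero,
and by~\eqref{eq:takagi} and the Cauchy--Schwarz inequality,
\[
\int_\B|q|=s_1S[\varphi_1]+s_2S[\varphi_2]
\le(s_1^2+s_2^2)^{1/2}\,\frac{|S|}{\sqrt2}.
\]
Lemma~\ref{lem:L1} now gives~$|S|\ge6\kappa$. By
Lemmas~\ref{lem:bolza} and~\ref{lem:root}, there is a minimal
vector~$r\in H_1(\B,\Z)$ with
\begin{equation}\label{eq:r}
S[\omega_r]\le-\sqrt2\,\kappa .
\end{equation}

Each of the twelve curves has extremal length~$\sqrt2=m(\B)$, so by
Lemma~\ref{lem:BS} its class is a minimal vector. As these classes are
distinct up to sign, they exhaust the minimal vectors. Let~$\gamma$ be
the curve representing~$r$, and let~$u$ be the test function of
energy~$\sqrt2$ on its extremal collar~$\A$. The equality case of
Lemma~\ref{lem:BS} gives~$du=\im\omega_r$ almost everywhere on~$\B$.

Now~$u\circ F^{-1}$ is a test function on the collar~$F(\A)$. In a
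local coordinate~$z=x+iy$ with~$\omega_r=dz$, we have~$du=dy$, and the
differential of~$F$ is~$z\mapsto z+t\mu\bar z$ followed by a
similarity. The energy density of~$u\circ F^{-1}$, pulled back to~$\B$,
is therefore
\[
\frac{|1+t\mu|^2}{1-t^2}\,dx\,dy .
\]
Since~$|\mu|=1$ and~$|\omega_r|$ has area~$\sqrt2$, integration yields
\[
\capa F(\A)\le\frac{\sqrt2\,(1+t^2)+2t\,S[\omega_r]}{1-t^2}.
\]
We conclude with~\eqref{eq:r}.
\end{proof}

\section{Other conformal classes are not optimal}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:FMV}, the Bolza surface attains the value~$\sqrt2$.
Let~$X$ be any other surface. We distinguish three cases.

\medskip
\underline{Case 1:} $m(X)<1.2$. Theorem~\ref{thm:compare} provides a
nonseparating simple closed curve of extremal length less
than~$1.384$.

\medskip
\underline{Case 2:} $1.2\le m(X)\le1.382$. The second part of
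Theorem~\ref{thm:compare} provides such a curve of extremal length less
than~$1.414<\sqrt2$.

\medskip
\underline{Case 3:} $m(X)>1.382$. By Proposition~\ref{prop:close},
there is a Teichm\"uller map~$\B\to X$ with~$t<0.19<\kappa$. We
have~$t>0$, since~$X$ is not the Bolza surface. By
Proposition~\ref{prop:local}, the image of one of the twelve
nonseparating curves has extremal length less than~$\sqrt2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:six}]
Let~$X$ be the double cover of the sphere branched at the six points,
with hyperelliptic involution~$J$. It is the Bolza surface exactly when
the configuration is octahedral.

Let~$\gamma$ be a nonseparating simple closed curve on~$X$. The
involution~$J$ preserves its isotopy class~\cite{HS} and reverses its
orientation. By uniqueness, $J$ preserves the extremal collar
of~$\gamma$ and exchanges its ends. So~$J$ has exactly two fixed points
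in this collar, both on the middle circle. Either half of the collar
projects bijectively onto an annulus of modulus~$1/(2\EL(\gamma))$,
which separates two branch points from the other four. By
Theorem~\ref{thm:main}, we can choose~$\gamma$ so that this modulus is
at least~$\frac1{2\sqrt2}$, and larger if~$X$ is not the Bolza surface.

Conversely, consider an annulus of modulus~$M$ separating two of the
points from the other four. Adding the complementary component which
contains the two points gives a disk, whose preimage in~$X$ is a
collar. This collar contains two disjoint essential copies of the
annulus, so its modulus is at least~$2M$. For the octahedral
configuration, Theorem~\ref{thm:FMV} gives~$2M\le1/\sqrt2$.
\end{proof}

\end{document}
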